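\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\CC}{\mathsf{CC}}

\title{Real Weights in Sigmoid Circuits:\\ Tower Lower Bounds, Tarski's Problem, and Parallel Speedups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponentially large weights are enough for threshold circuits of any depth.
Li, Reichman, Williams and Wu recently proved an analogous bound for sigmoidal circuits of depth two.
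They asked what happens from depth three on, and whether real weights make shallow sigmoidal circuits
much stronger than threshold circuits. We show the following.
\begin{itemize}
\item At depth three there is no elementary weight bound. An architecture with \emph{three gates}
computes a Boolean function of $n$ bits for which it needs a weight as large as a tower of
$\Omega(n)$ exponentials.
\item A computable weight bound exists, for three gates or equivalently for all sigmoidal circuits,
if and only if the theory of the real exponential field is decidable. Thus the weight problem is
Tarski's exponential function problem.
\item Every comparator circuit of size $s$ is simulated by a sigmoidal circuit of polynomial size and
depth $O(\log s)$, and by one of size $2^{O(s^{1/d}\log s)}$ and depth $d+1$. Unless $\CC$ is contained
in nonuniform $\NC$, logarithmic-depth sigmoidal circuits therefore compute functions that
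polynomial-size threshold circuits cannot compute in any polylogarithmic depth.
\end{itemize}
The first two results come from a universality theorem: the truth table of a three-gate circuit can
force its weights to encode a solution of any satisfiable system of strict exponential-polynomial
inequalities.
\end{abstract}

\section{Introduction}

A \emph{sigmoidal circuit} is a feedforward network whose gates compute
$\vec y\mapsto\sigma(\langle\vec w,\vec y\rangle+b)$, where
\[
\sigma(t)=\frac{1}{1+e^{-t}}
\]
and the weights $\vec w$ and bias $b$ are real. Its \emph{architecture} is the underlying acyclic graph.
A circuit $C$ computes $f:\zo^n\to\zo$ \emph{with no separation} if, for some $\tau$, we have $f(x)=1$
exactly when $C(x)>\tau$. It has \emph{separation} $\eps$ if moreover $C(x)>\tau+\eps$ whenever $f(x)=1$.
Unless stated otherwise, ``computes'' means with no separation.

With constant depth, polynomial weights and inverse-polynomial separation, sigmoidal circuits and
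threshold circuits simulate each other with polynomial overhead \cite{MSS94}. This paper is about what
happens when those numerical restrictions are dropped.

\paragraph{Weight Bounds.}
The theory of threshold circuits begins with the fact that their real parameters are inessential. A gate
of fan-in $n$ can always be given integer weights of magnitude $2^{O(n\log n)}$ \cite{MTT61,Has94}.
One cannot argue gate by gate for sigmoids, because later gates see the exact real output of earlier ones.
Li, Reichman, Williams and Wu \cite{LRWW26} nevertheless obtained a bound at depth two: a function
computed with $s$ gates is computed by the same architecture with parameters of magnitude
$2^{O(sn\log(sn))}$. To our knowledge, no computable upper bound and no lower bound beyond those
inherited from thresholds was known for depth three.

\paragraph{Motivating Questions.}
The second open problem of \cite{LRWW26} has two parts.
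\begin{itemize}
\item Does the weight bound extend to depth three and beyond? Such a bound is proposed there as a first
step towards size lower bounds with arbitrary weights.
\item Are shallow sigmoidal circuits with no separation substantially more powerful than threshold
circuits? For instance, do they compute functions believed to lie outside $\TC^0$?
\end{itemize}
We show that the first question has a negative answer for every elementary bound, and we identify exactly
what a computable bound would require. For the second we give conditional separations.

\subsection{Our Results}

Our weight results concern one family of architectures. The input is split into three blocks
$\vec x,\vec y,\vec z$, and the \emph{triangle} consists of the gates
\begin{equation}\label{eq:triangle}
h=\sigma\bigl(a_0+\langle\vec a,\vec x\rangle\bigr),\qquad
g=\sigma\bigl(b_0+\Lambda h+\langle\vec b,\vec y\rangle\bigr),\qquad
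C=\sigma\bigl(c_0+Vg+Wh+\langle\vec c,\vec z\rangle\bigr).
\end{equation}
It has depth three, three gates and $n+3$ wires. A circuit with fewer gates has depth at most two and is
covered by \cite{LRWW26}.

\paragraph{A Tower Lower Bound on Weights.}
Let $\tow(0)=1$ and $\tow(k+1)=e^{\tow(k)}$.

\begin{theorem}[see Section~\ref{sec:tower}]\label{thm:tower}
There is a constant $c>0$ such that, for every sufficiently large $n$, there are a triangle with $n$ inputs
and a function $f:\zo^n\to\zo$ with the following properties.
\begin{enumerate}
\item The triangle computes $f$ with separation $1/2$ for some choice of parameters.
\item Every choice of parameters for which it computes $f$, even with no separation, has
$|\Lambda|\ge\tow(\lfloor cn\rfloor)$.
\end{enumerate}
\end{theorem}

So one extra layer, and indeed one extra gate, takes the necessary weights from singly exponential to
non-elementary.

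\paragraph{An Equivalence with Tarski's Problem.}
Theorem~\ref{thm:tower} leaves room for some larger bound. Call $B$ a \emph{weight bound} for a family of
architectures if the following holds: whenever a member with $n$ inputs and $s$ gates computes a Boolean
function, it also computes it with all weights and biases in $[-B(n,s),B(n,s)]$. A weight bound always
exists, since there are finitely many functions and architectures for each $n$ and $s$. The issue is
whether one can be computed.

\begin{theorem}[see Section~\ref{sec:tarski}]\label{thm:tarski}
The following statements are equivalent.
\begin{enumerate}
\item[(1)] The first-order theory of $\R_{\exp}=(\R,+,\cdot,<,\exp)$ is decidable.
\item[(2)] The family of all sigmoidal architectures has a computable weight bound.
\item[(3)] The family of triangles has a computable weight bound.
\end{enumerate}
\end{theorem}

Statement (1) is Tarski's exponential function problem. It is open, and it follows from Schanuel's
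conjecture \cite{MW96}. Hence that conjecture gives a computable weight bound at every depth. Conversely,
any unconditional computable bound for three gates, however fast it grows, would solve Tarski's problem.

\paragraph{Parallel Speedups.}
A \emph{comparator circuit} has wires initialized with literals or constants, and a sequence of gates, each
replacing the values $p,q$ on two wires by $p\vee q$ and $p\wedge q$. One wire is the output. Uniform
polynomial-size comparator circuits define the class $\CC$, for which stable marriage and lexicographically
first maximal matching are complete. It is conjectured that $\CC\not\subseteq\NC$ \cite{MS92,CFL14}.

\begin{theorem}[see Section~\ref{sec:parallel}]\label{thm:parallel}
A function computed by a comparator circuit with $s\ge2$ gates is computed with no separation by sigmoidal
circuits of
\begin{enumerate}
\item depth $\log_2 s+O(1)$ and size $s^{O(1)}$;
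\item depth $d+1$ and size $2^{O(s^{1/d}\log s)}$, for every fixed $d\ge1$.
\end{enumerate}
All weights and biases lie in $[-1,1]$.
\end{theorem}

These circuits belong to the small-weight model of \cite{LRWW26}. Their power comes from precision.
Shifting and rescaling the output gate turns them into unrestricted-weight circuits with separation $1/2$.

\begin{corollary}\label{cor:separation}
Consider nonuniform polynomial-size sigmoidal circuits with parameters in $[-1,1]$ and no separation.
\begin{enumerate}
\item Unless $\CC$ is contained in nonuniform $\NC$, such circuits of depth $O(\log n)$ decide a language
that has no polynomial-size threshold circuits of polylogarithmic depth.
\item Suppose that every language decided by such circuits of constant depth is in nonuniform $\TC^0$, or
even in nonuniform $\NC^1$. Then for every $\eps>0$, every comparator circuit with $s$ gates has an equivalent
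fan-in-two Boolean circuit of depth $O(s^\eps)$.
\end{enumerate}
\end{corollary}

The first part rests on the nonuniform form of a standard conjecture. Turning the second part into a
separation needs a stronger hypothesis, so we regard it as an obstacle to a simulation theorem.

\section{Intuition}

\subsection{Weight Lower Bounds}

A truth table seems to say little about real parameters. It gives only inequalities, and a competing circuit
may choose every weight afresh. We use each input block of the triangle for a different purpose. Setting one
bit of $\vec x$ selects a real number $u_i$, and setting one bit of $\vec y$ selects a real number $v_j$.
Up to scale and shift, the output gate then receives
\[
T_{ij}=\sigma(u_i+v_j)+\lambda u_i .
\]
The bits of $\vec z$ enter the output gate linearly. They let us prescribe strict linear inequalities among
the differences of the $T_{ij}$.

The number $u_i$ occurs twice in $T_{ij}$, once inside a sigmoid and once outside. This is what the third
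layer provides. In the left tail of the sigmoid, moving $u$ by $r$ units changes a column difference by a
factor of about $e^r$. The linear occurrence lets us demand that the next row be at least that many units
away. This gives $r_{j+1}>e^{r_j}$, at the cost of a constant number of new inputs per step. Log-concavity
of sigmoid differences makes the recurrence hold for \emph{all} parameters that satisfy the inequalities.

\subsection{Reduction from Tarski's Problem}

Linear inequalities among differences do not reveal the values $\sigma(u_i+v_j)$ directly. We first build a
fixed set of inequalities that certifies the full height of the sigmoid to any desired accuracy. After that,
individual sigmoid values can be bounded from both sides. Their odds multiply when their arguments add, which
yields reciprocals and then products. The term $\lambda u_i$ supplies logarithms.

The number of inequalities in these gadgets does not depend on the accuracy. Consequently a computable weight
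bound would give a computable bound on the smallest solution of every system of strict exponential-polynomial
inequalities. We apply this to a system that demands certified approximations to all the nonsingular zeros of
an exponential map at once. The result is the effective separation statement that Macintyre and Wilkie proved
equivalent to decidability.

\subsection{Simulating Comparator Circuits}

A comparator circuit can be read as a greedy matching process. With geometrically decreasing edge weights,
the greedy matching is the heaviest one. Placing the weights in the exponents of a skew-symmetric matrix
makes that matching the dominant term of a determinant. The entries have exponentially many bits, so ordinary
parallel determinant algorithms do not apply efficiently. A sigmoidal circuit only needs the determinant to
have small arithmetic depth.

\subsection{Related Work}

\paragraph{Magnitude of parameters.}
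H{\aa}stad \cite{Has94} showed that weights $2^{\Omega(n\log n)}$ are necessary for some threshold gates.
Maass \cite{Maa97} reduced the weights of networks with piecewise polynomial activations at the price of
polynomially more gates. The depth-two theorem of \cite{LRWW26} is the closest earlier result, and we use its
notion of a weight bound, with the architecture fixed and with wires allowed to skip layers.

\paragraph{Universality and exponentiation.}
Encoding arithmetic in combinatorial sign data goes back to Mn\"ev \cite{Mne88}; replacing equations by strict
inequalities is a theme of Shor's proof \cite{Sho91}. The use of such encodings to force large coordinates is
due to Goodman, Pollack and Sturmfels \cite{GPS89}, whose bound is doubly exponential. Hankala, Hannula,
Kontinen and Virtema \cite{HHKV23} related the training of sigmoidal networks to $\R_{\exp}$, and Isac, Zohar,
Barrett and Katz \cite{IZBK23} did the same for verification. Those reductions have equations available, and
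their networks grow with the instance. We have only Boolean labels and three gates, and our conclusion concerns
the size of the weights.

\paragraph{Analog versus discrete gates.}
Sigmoids are known to save gates over thresholds for specific functions \cite{MSS94,DS96,Koi96,LRWW26}.
These savings are all at most linear in $n$, as are the threshold lower bounds behind them.
Theorem~\ref{thm:parallel} combines known ingredients: the correspondence between comparators and greedy
matching \cite{MS92,CFL14}, weights in exponents \cite{MVV87}, branching programs for the determinant
\cite{MV97}, and multiplication by finite differences \cite{DS96,LTR17}. We are not aware of an earlier
statement of the simulation or of Corollary~\ref{cor:separation}.

\subsection{Discussion}

Our results show that size lower bounds for depth three cannot start from an architecture-preserving weight
reduction of elementary size. Three things remain open.
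\begin{enumerate}
\item Theorems~\ref{thm:tower} and~\ref{thm:tarski} fix the architecture. They do not rule out reducing the
weights after adding gates or wires.
\item Our separations from threshold circuits are conditional. We do not know whether Theorem~\ref{thm:parallel}
extends from comparator circuits to general circuits.
\item We do not improve Koiran's $\Omega(n^{1/4})$ gate lower bound \cite{Koi96}, and we do not solve the
super-linear wire problem of \cite{LRWW26}.
\end{enumerate}

\section{Preliminaries}

\textbf{Notation.} The size of a circuit is its number of gates. Its depth is the largest number of gates on a
directed path. A wire may carry any real weight, including zero. We write $o(p)=p/(1-p)$ for the odds of
$p\in(0,1)$, so that $o(\sigma(t))=e^t$. If $C$ computes a nonconstant function, then comparing $C$ with $\tau$
is the same as comparing the argument of the output gate with a real threshold.

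\subsection{Differences of Sigmoids}

Since $\sigma(t)=(1+\tanh(t/2))/2$, we have
\begin{equation}\label{eq:diff}
\sigma(t')-\sigma(t)=\frac{\sinh((t'-t)/2)}{2\cosh(t/2)\cosh(t'/2)} .
\end{equation}
The derivative $\sigma'(t)$ is even and decreases with $|t|$.

\begin{lemma}\label{lem:concave}
Let $v<v'$ and $\varphi(u)=\ln\bigl(\sigma(u+v')-\sigma(u+v)\bigr)$. Then $\varphi$ is strictly concave and
$|\varphi'|<1$. If $u_0<u_1$ and $\varphi(u_0)<\varphi(u_1)$, then $u_0+u_1+v+v'<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff}, $\varphi'(u)=-\frac12\tanh\frac{u+v}{2}-\frac12\tanh\frac{u+v'}{2}$. This is strictly
decreasing and lies in $(-1,1)$. The function $\varphi$ is symmetric about $-(v+v')/2$, so the hypothesis says
that $u_1$ is closer to this point than $u_0$ is. Thus $(u_0+u_1)/2<-(v+v')/2$.
\end{proof}

For $v<v'<v''$, formula \eqref{eq:diff} also gives
\begin{equation}\label{eq:ratio}
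\rho(u):=\frac{\sigma(u+v'')-\sigma(u+v')}{\sigma(u+v')-\sigma(u+v)}
=\kappa\cdot\frac{\cosh((u+v)/2)}{\cosh((u+v'')/2)},
\qquad
\kappa=\frac{\sinh((v''-v')/2)}{\sinh((v'-v)/2)} .
\end{equation}
As $u$ runs over $\R$, the ratio $\rho(u)$ decreases strictly from $\kappa e^{(v''-v)/2}$ to
$\kappa e^{-(v''-v)/2}$. For fixed $v<v''$, the factor $\kappa$ takes every positive value as $v'$ runs over
$(v,v'')$.

\subsection{The Real Exponential Field}

An \emph{exponential polynomial} in $\xi\in\R^k$ is an integer polynomial in
$\xi_1,\dots,\xi_k,e^{\xi_1},\dots,e^{\xi_k}$. An \emph{exponential map} $F:\R^k\to\R^k$ has exponential
polynomials as coordinates. A zero $\alpha$ of $F$ is \emph{nonsingular} if $\det DF(\alpha)\ne0$. An
\emph{open system} is a finite conjunction of inequalities $P>0$ with each $P$ an exponential polynomial.

\begin{theorem}[Khovanskii \cite{Kho91}]\label{thm:kho}
The number of nonsingular zeros of an exponential map is at most an explicit computable function of its
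dimension and degrees.
\end{theorem}

\begin{theorem}[Macintyre and Wilkie \cite{MW96}]\label{thm:mw}
The theory of $\R_{\exp}$ is decidable if and only if the following \emph{weak Schanuel conjecture} holds.
There is an algorithm that, given an exponential map $F$ and an exponential polynomial $G$ in the same variables,
outputs a positive integer $\eta$ such that every nonsingular zero $\alpha$ of $F$ satisfies $G(\alpha)=0$ or
$|G(\alpha)|>1/\eta$.
\end{theorem}

\section{Weight Lower Bounds for Depth-3 Circuits}\label{sec:tower}

We first replace truth tables by a more convenient language of constraints, and then build the tower in that
language.

\subsection{From Inequalities to Boolean Functions}

\begin{definition}[tables and tests]
A \emph{table} on a finite set $I$ of rows and a finite set $J$ of columns is a choice of reals
$\lambda$, $(u_i)_{i\in I}$ and $(v_j)_{j\in J}$. We write
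\[
p_{ij}=\sigma(u_i+v_j),\qquad T_{ij}=p_{ij}+\lambda u_i,\qquad D_i(j,k)=T_{ik}-T_{ij}=p_{ik}-p_{ij}.
\]
Its \emph{spread} is $\max_{i,i'}|u_i-u_{i'}|$. A \emph{test} is an inequality
\begin{equation}\label{eq:test}
T_{\omega_1}+\dots+T_{\omega_k}>T_{\omega'_1}+\dots+T_{\omega'_k},\qquad \omega_t,\omega'_t\in I\times J,
\end{equation}
with repetitions allowed. A \emph{test system} consists of $I$, $J$ and finitely many tests. Its size is
$|I|+|J|$ plus the total number of terms in the tests.
\end{definition}

A \emph{reading} is a rational linear combination of the entries $T_{ij}$ whose coefficients sum to zero. For
every reading $R$, clearing denominators turns $R>0$ into a test. To \emph{extend} a table is to add rows and
columns while keeping $\lambda$ and the old $u_i,v_j$.

\begin{lemma}\label{lem:compile}
From a test system $\Sigma$ of size $N$ one can compute a triangle with $O(N)$ inputs that has the following
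property. If $\Sigma$ is satisfiable, then the triangle computes a function $f$ such that every choice of
parameters computing $f$ yields a table that satisfies $\Sigma$ and has spread at most $|\Lambda|$.
\end{lemma}

\begin{proof}
Add two new rows $i,i'$, two new columns $j,j'$ and the test
\begin{equation}\label{eq:mixed}
T_{ij}+T_{i'j'}>T_{ij'}+T_{i'j}.
\end{equation}
This preserves satisfiability: take $(u_i,u_{i'},v_j,v_{j'})=(-2,-1,0,1)$ and use
$\sigma(-2)+\sigma(0)>2\sigma(-1)$. The triangle has one $\vec x$-input for each row and one $\vec y$-input for each
column. For each test \eqref{eq:test} it has $2k+1$ private $\vec z$-inputs
$z_1,\dots,z_k,z'_1,\dots,z'_k,z_*$. For $\omega=(i,j)$ and a set $S$ of $\vec z$-inputs, let $[\omega;S]$ be the
Boolean input whose ones are $x_i$, $y_j$ and the members of $S$.

\smallskip\noindent\textbf{The function.}
Fix a satisfying table. Choose $\Lambda>2\max_i|u_i|$ and set
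\[
a_0=0,\quad a_i=\sigma^{-1}\Bigl(\frac12+\frac{u_i}{\Lambda}\Bigr),\quad b_0=-\frac\Lambda2,\quad b_j=v_j,\quad
V=1,\quad W=\lambda\Lambda,\quad c_0=-\frac W2 .
\]
On $[\omega;S]$, the argument of the output gate is $T_\omega$ plus the weights of the members of $S$. Consider a
test that holds with slack $\gamma>0$. Give $z_t$, $z'_t$ and $z_*$ the weights
\[
c_t=-T_{\omega_t}+\frac{\gamma}{4k},\qquad c'_t=-T_{\omega'_t}-\frac{\gamma}{4k},\qquad
c_*=-T_{\omega_1}-\sum_t c_t-\frac\gamma4 .
\]
Let $f$ be $1$ exactly where the argument of the output gate is positive. Since $\sum_t c'_t-\sum_t c_t=\gamma/2$,
we have
\begin{equation}\label{eq:labels}
\begin{aligned}
&f[\omega_t;\{z_t\}]=1, && f[\omega'_t;\{z'_t\}]=0,\\
&f[\omega_1;\{z_*,z_1,\dots,z_k\}]=0,\qquad && f[\omega_1;\{z_*,z'_1,\dots,z'_k\}]=1 .
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Arbitrary parameters.}
Now take any parameters that compute $f$, and reuse the names in \eqref{eq:triangle} for them. Put
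\[
h_i=\sigma(a_0+a_i),\qquad P_{ij}=V\sigma(\Lambda h_i+b_0+b_j)+Wh_i .
\]
There is a real $\theta$ such that $f[\omega;S]=1$ exactly when $P_\omega$ plus the weights of $S$ exceeds $\theta$.
The second line of \eqref{eq:labels} gives $\sum_t c_t<\sum_t c'_t$. The first line then gives
\[
\sum_t P_{\omega_t}>k\theta-\sum_t c_t>k\theta-\sum_t c'_t\ge\sum_t P_{\omega'_t}.
\]
So $P$ satisfies every test. If $V\Lambda=0$, then $P_{ij}$ is a function of $i$ plus a function of $j$, which
contradicts \eqref{eq:mixed}. Let $\epsilon\in\{\pm1\}$ be the sign of $V$, and define a table by
\[
u_i=\epsilon\Lambda h_i,\qquad v_j=\epsilon(b_0+b_j),\qquad \lambda=\frac{W}{V\Lambda}.
\]
The identity $\sigma(t)=1-\sigma(-t)$ shows that $P_{ij}-|V|\,T_{ij}$ is a constant. Hence this table satisfies
$\Sigma$. Its spread is at most $|\Lambda|$, because every $h_i$ lies in $(0,1)$.
\end{proof}

The next lemma provides two gadgets of constant size.

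\begin{lemma}\label{lem:gadgets}
\leavevmode
\begin{enumerate}
\item \emph{(Order.)} For rows $i,i'$, there are three new columns and three tests that imply $u_i<u_{i'}$. Every
table with $u_i<u_{i'}$ has an extension satisfying them.
\item \emph{(Gap.)} For columns $j,j''$, there are one new column, two new rows and three tests that imply
$v_{j''}-v_j>\ln2$. Every table with $v_{j''}-v_j=1$ has an extension satisfying them.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K\in\{1,2\}$, consider the tests
\[
D_i(j',j'')>K\cdot D_i(j,j')>0,\qquad D_{i'}(j',j'')<D_{i'}(j,j').
\]
They say that $v_j<v_{j'}<v_{j''}$, and that the ratio \eqref{eq:ratio} for these three values satisfies
$\rho(u_i)>K$ and $\rho(u_{i'})<1$.

For the order gadget, take $K=1$ with $j,j',j''$ new. As $\rho$ is decreasing, the tests imply $u_i<u_{i'}$. To
satisfy them, put $v_j=0$ and $v_{j''}=1$, and choose $v_{j'}$ so that $\rho((u_i+u_{i'})/2)=1$.

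For the gap gadget, take $K=2$ with $i,i',j'$ new. The tests imply
$2<\rho(u_i)/\rho(u_{i'})<e^{v_{j''}-v_j}$. To satisfy them, choose $v_{j'}$ so that $\kappa=3/2$. Since
$\frac32e^{1/2}>2$ and $\frac32e^{-1/2}<1$, it remains to take $u_i$ very negative and $u_{i'}$ very positive.
\end{proof}

\subsection{Proof of the Tower Lower Bound}

\begin{proposition}\label{prop:tower}
For every $m\ge2$ there is a satisfiable test system of size $O(m)$ all of whose solutions have spread greater than
$\tow(m-1)$.
\end{proposition}

\begin{proof}
Use rows $+,0,1,\dots,m$ and columns $0,1,\dots,m-1$. Write
\[
L_i=T_{i0},\qquad D_i^j=D_i(0,j),\qquad \Delta=L_+-L_0 .
\]
Add order gadgets for $u_0<u_+$ and for $u_i<u_0$ with $1\le i\le m$. Also add the tests
\begin{gather}
L_0-L_1>\Delta>0,\label{eq:t1}\\
D_+^j>3D_0^j,\qquad D_j^j>\Delta,\qquad L_0-L_{j+1}>D_0^j\qquad(1\le j<m).\label{eq:t2}
\end{gather}

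\smallskip\noindent\textbf{Satisfiability.}
First replace $T_{ij}$ by $E_{ij}=e^{u_i+v_j}+u_i$, and set $u_0=v_0=0$ and $u_+=2$. Then $\Delta=e^2+1$, and
\[
D_i^j=e^{u_i}(e^{v_j}-1),\qquad L_0-L_i=1-e^{u_i}-u_i .
\]
The first test in \eqref{eq:t2} holds for every $v_j>0$. Choose $u_1<0$ negative enough for \eqref{eq:t1}. Then, for
$j=1,\dots,m-1$ in turn, choose $v_j>0$ large enough for the second test in \eqref{eq:t2}, and choose $u_{j+1}<0$
negative enough for the third.

Now form a table with the same $u_i$, with $v_j-\ln R$ in place of $v_j$, and with $\lambda=1/R$. As $R\to\infty$ we
have $R\,T_{ij}\to E_{ij}$. The tests are strict and homogeneous, so they hold for large $R$. Finally, extend the
table to satisfy the order gadgets.

\smallskip\noindent\textbf{Growth.}
Take any solution. Put $\delta=u_+-u_0>0$ and $r_i=(u_0-u_i)/\delta>0$ for $1\le i\le m$. Fix $1\le j<m$. Since
$D_j^j>0$, we have $v_0<v_j$. Let $\varphi$ be the function of Lemma~\ref{lem:concave} for this pair. By
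\eqref{eq:t2}, $\varphi(u_+)-\varphi(u_0)>\ln3>1$. As $|\varphi'|<1$, this gives $\delta>1$. By concavity it also
gives $\varphi(u_0)-\varphi(u_j)>r_j$, and therefore
\begin{equation}\label{eq:exp}
D_0^j>e^{r_j}D_j^j>e^{r_j}\Delta .
\end{equation}

The last assertion of Lemma~\ref{lem:concave}, together with $v_0<v_j$, shows that $(u_0+v_0)+(u_++v_0)<0$. Thus
$u_0+v_0<0$, and $|u+v_0|\le|u_0+v_0|$ for all $u\in[u_0,u_+]$. Let $\ell(u)=\sigma(u+v_0)+\lambda u$, so that
$L_i=\ell(u_i)$. It follows that $\ell'\ge\ell'(u_0)$ on $[u_0,u_+]$ and $\ell'\le\ell'(u_0)$ on $(-\infty,u_0]$.
Consequently
\begin{equation}\label{eq:lin}
L_0-L_i\le(u_0-u_i)\,\ell'(u_0)\le r_i\Delta\qquad(1\le i\le m).
\end{equation}

Now \eqref{eq:t1} and \eqref{eq:lin} give $r_1>1$. Combining \eqref{eq:t2}, \eqref{eq:exp} and \eqref{eq:lin} gives
\[
r_{j+1}\Delta\ge L_0-L_{j+1}>D_0^j>e^{r_j}\Delta .
\]
Hence $u_0-u_m=\delta r_m>\tow(m-1)$.
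\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Apply Lemma~\ref{lem:compile} to Proposition~\ref{prop:tower} with $m=\Omega(n)$ chosen so that at most $n$ inputs
are used. Add unused inputs to reach exactly $n$. This gives the second assertion. For the first, lower $c_0$
slightly in the circuit that defines $f$, so that the argument of the output gate never vanishes. Then multiply all
parameters of that gate by a large constant.
\end{proof}

\section{Weight Upper Bounds and Tarski's Problem}\label{sec:tarski}

The main step towards Theorem~\ref{thm:tarski} is the following universality statement. Together with
Lemma~\ref{lem:compile}, it places a solution of any satisfiable open system in the weights of a triangle.

\begin{theorem}\label{thm:universal}
There is an algorithm that maps an open system $\Phi$ to a test system $\Sigma_\Phi$ with these properties.
\begin{enumerate}
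\item If $\Phi$ is satisfiable, then so is $\Sigma_\Phi$.
\item If $\Sigma_\Phi$ has a solution of spread at most $B$, then $\Phi$ has a solution $\xi$ with
$\|\xi\|_\infty\le B$.
\end{enumerate}
\end{theorem}

\subsection{Certified Arithmetic with Tests}

A \emph{quantity} is a real function, possibly partial, of a table on given rows and columns.

\begin{definition}[meter]
A \emph{meter} for a quantity $Q$ consists of finitely many new rows and columns, finitely many tests, and two
readings $Q^-,Q^+$. We require that on every table satisfying the tests, $Q$ is defined and $Q^-\le Q\le Q^+$.

The meter is \emph{accurate at} a table on the original rows and columns if, for every $\eps>0$, that table has an
extension that satisfies the tests and has $Q^+-Q^-<\eps$.
\end{definition}

A meter is a fixed finite object. Only the values given to its new rows and columns depend on $\eps$. We always use
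disjoint new indices for different meters, and for different uses of one meter, so their extensions can be chosen
independently.

A reading is its own meter. Meters for $Q_1,\dots,Q_r$ give a meter for any rational linear combination of them, by
using upper or lower readings according to the signs of the coefficients. It is accurate wherever they all are.

To \emph{impose} $Q>0$ is to add a meter for $Q$ together with the test $Q^->0$. Every solution then has $Q>0$.
Conversely, a table with $Q>0$ at which the meter is accurate extends to a solution.

\begin{lemma}\label{lem:basic}
The quantities $1$, $p_{ij}$ and $\lambda(u_i-u_{i'})$ have meters that are accurate at every table.
\end{lemma}

\begin{proof}
\textbf{The constant $1$.}
Take a new row $i$ and new columns $1,2,3,4$. Write $p_k=p_{ik}$ and
\[
a=D_i(1,2),\qquad A=D_i(2,3),\qquad b=D_i(3,4).
\]
Add gap gadgets for the column pairs $(1,2)$ and $(3,4)$, and add the test $A>4(a+b)$. We claim that $1^-=A$ and
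$1^+=A+4(a+b)$ are valid readings. Clearly $A<1$.

The gap gadgets give $o(p_2)>2o(p_1)$ and $o(p_4)>2o(p_3)$. These say that $p_1<p_2/(2-p_2)$ and
$p_4>2p_3/(1+p_3)$. Hence
\[
a>\tfrac12\,p_2(1-p_2),\qquad b>\tfrac12\,p_3(1-p_3).
\]
In particular $A>0$. Both $1-p_2$ and $p_3$ exceed $A=p_3-p_2$, so
\[
1-A=p_2+(1-p_3)<\frac{2(a+b)}{A}<\frac12 .
\]
Thus $A>1/2$. Substituting this into the same inequality gives $1-A<4(a+b)$, as claimed.

For accuracy, take $u_i=0$ and $(v_1,v_2,v_3,v_4)=(-R-1,-R,R,R+1)$. The gap gadgets can be satisfied for every $R$.
As $R\to\infty$, we have $A\to1$ and $a,b\to0$.

\smallskip\noindent\textbf{Sigmoid values.}
Add a meter for $1$ and two new columns $j^-,j^+$. Then
\[
D_i(j^-,j)\le p_{ij}\le 1^+-D_i(j,j^+).
\]
Both bounds tend to $p_{ij}$ as $v_{j^-}\to-\infty$, $v_{j^+}\to+\infty$ and $1^+\to1$.

\smallskip\noindent\textbf{The linear term.}
For any column $j$ we have $\lambda(u_i-u_{i'})=(T_{ij}-T_{i'j})-p_{ij}+p_{i'j}$.
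\end{proof}

\begin{lemma}\label{lem:reciprocal}
From a meter for $Q$ one can compute a meter for $1/(1+Q)$. It is accurate at every table where the given meter is
accurate and $0<Q<1$.
\end{lemma}

\begin{proof}
Let $Q'=2Q/(1+Q)$. Since $1/(1+Q)=1-Q'/2$, it suffices to meter $Q'$. Impose $Q>0$ and $1-Q>0$, and note that then
$o(Q')=2o(Q)$. Take new rows $i,i'$ and new columns $j,j'$. Their sigmoid values always satisfy
\[
o(p_{i'j'})=\frac{o(p_{ij'})\,o(p_{i'j})}{o(p_{ij})}.
\]
Impose
\[
p_{ij}<\tfrac12,\qquad p_{ij'}>\tfrac23,\qquad p_{i'j}>Q .
\]
These inequalities force $p_{i'j'}>Q'$. So the upper reading of a meter for $p_{i'j'}$ is a valid upper reading for
$Q'$. A second set of new rows and columns, with the three inequalities reversed, gives a valid lower reading.

For accuracy, observe that $p_{ij},p_{ij'},p_{i'j}$ can be given any values in $(0,1)$: set $u_i=0$ and choose
$v_j,v_{j'},u_{i'}$ in that order. Choose the three values close to $1/2$, $2/3$ and $Q$, on the required sides. Then
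$p_{i'j'}$ is close to $Q'$. Finally, extend the table so that the component meters are sufficiently accurate.
\end{proof}

\begin{lemma}\label{lem:poly}
From meters for $Q_1,\dots,Q_r$ and an integer polynomial $P$, one can compute a meter for $P(Q_1,\dots,Q_r)$. It is
accurate at every table where the given meters are accurate and all $|Q_i|\le1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reciprocal}, we can take the reciprocal of a metered quantity, with accuracy when its value is in
$(1,2)$. We use the identity
\[
q^2=\frac94-3\left(\frac{1}{3/2+q}+\frac{1}{3/2-q}\right)^{-1}.
\]
For $|q|<1/2$, all three numbers being inverted lie in $(1,2)$. So we can square a quantity, with accuracy when its
absolute value is below $1/2$. If $|Q|,|Q'|\le1$, apply this to $q=(Q\pm Q')/8$ and use
$4QQ'=(Q+Q')^2-(Q-Q')^2$. This gives products, hence monomials, and then $P$ by linearity.
\end{proof}

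\subsection{Proof of the Universality Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write each variable of $\Phi$ as a difference of two positive variables. Multiply the inequalities by exponentials
to remove negative powers. A solution in positive variables bounded by $B$ gives a solution of $\Phi$ bounded by $B$.
We may therefore look for $\xi_1,\dots,\xi_k>0$ satisfying finitely many inequalities
\begin{equation}\label{eq:FG}
F_l(\xi,e^\xi)>G_l(\xi,e^\xi),
\end{equation}
where $F_l$ and $G_l$ are polynomials with nonnegative integer coefficients.

Take rows $0,*,1,\dots,k$ and a single column. Let $p_i$ be the sigmoid value in row $i$. For
$i\in\{*,1,\dots,k\}$, define
\[
\xi_i=u_i-u_0,\qquad t_i=\lambda\xi_i,\qquad E_i=e^{\xi_i}=\frac{p_i(1-p_0)}{p_0(1-p_i)} .
\]
The quantities $p_i$ and $t_i$ have meters by Lemma~\ref{lem:basic}. Impose $p_*>p_0$, and impose $t_i>0$ for all
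$i\in\{*,1,\dots,k\}$. Then $\xi_*>0$, $\lambda>0$, and all $\xi_i>0$.

Since $1-1/E_*<\xi_*<E_*-1$ and $\xi_i=\xi_*t_i/t_*$, we have
\[
0<\underline\xi_i:=\Bigl(1-\frac1{E_*}\Bigr)\frac{t_i}{t_*}\;<\;\xi_i\;<\;
\overline\xi_i:=(E_*-1)\frac{t_i}{t_*}\qquad(1\le i\le k).
\]
Consider the inequalities
\begin{equation}\label{eq:sandwich}
F_l(\underline\xi,E_1,\dots,E_k)>G_l(\overline\xi,E_1,\dots,E_k).
\end{equation}
Their denominators are products of the positive numbers $p_i$, $1-p_i$ and $t_*$. Clearing them gives polynomial
inequalities in the $p_i$ and $t_i$. Impose these using Lemma~\ref{lem:poly}. This completes $\Sigma_\Phi$.

In any solution of $\Sigma_\Phi$, \eqref{eq:sandwich} implies \eqref{eq:FG} by monotonicity. Each $\xi_i$ is at most
the spread. This proves the second assertion.

Conversely, let $\xi$ be a positive solution of \eqref{eq:FG}. Put $u_0=0$, $u_i=\xi_i$, $u_*=\eps\in(0,1)$ and
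$\lambda=1/(1+\max_i\xi_i)$, and give the column the value $0$. All $p_i$ and $t_i$ lie in $(0,1)$, so all the meters
are accurate at this table. As $\eps\to0$, both $\underline\xi$ and $\overline\xi$ tend to $\xi$. Thus
\eqref{eq:sandwich} holds for small $\eps$, and the table extends to a solution of $\Sigma_\Phi$.
\end{proof}

\subsection{Proof of the Equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:tarski}]
(1) $\Rightarrow$ (2). Fix an architecture and a Boolean function. The statement that the architecture computes the
function is a sentence about $\R_{\exp}$. So is the statement that it does so with parameters in $[-B,B]$, for each
integer $B$. Decide the first sentence. If it holds, search for the least $B$ for which the second holds. Take the
maximum over the finitely many architectures and functions with given $n$ and $s$.

(2) $\Rightarrow$ (3) is immediate.

(3) $\Rightarrow$ (1). Given an open system $\Phi$, compute $\Sigma_\Phi$ and the triangle of Lemma~\ref{lem:compile}.
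Let $B_\Phi$ be the assumed weight bound for that triangle. The number $B_\Phi$ is computable from $\Phi$, and
Lemma~\ref{lem:compile} and Theorem~\ref{thm:universal} give
\begin{equation}\label{eq:openbound}
\Phi\text{ is satisfiable}\quad\Longrightarrow\quad\Phi\text{ has a solution with }\|\xi\|_\infty\le B_\Phi .
\end{equation}
We use this to bound all nonsingular zeros of a given exponential map $F:\R^k\to\R^k$. Below, $\|\cdot\|$ denotes
the Euclidean norm or the corresponding operator norm.

\smallskip\noindent\textbf{Certifying one zero.}
If $\|y-x\|\le1$, then $|y_i|\le x_i^2+2$ and $e^{y_i}\le3e^{x_i}$. In each first or second partial derivative of each
coordinate of $F$, replace the coefficients by their absolute values and substitute these upper bounds. Let $M(x)$ be
$1$ plus the sum of the results. Then $M$ is an exponential polynomial, and
\[
\|DF(x)\|\le M(x),\qquad \|DF(y)-DF(x)\|\le M(x)\,\|y-x\|\quad\text{for }\|y-x\|\le1 .
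\]
Let $J(x)=\det DF(x)$. Define the open system $\mathrm{Cert}(x,r)$ by
\[
0<r<1,\qquad 4M(x)^{2k}r^2<J(x)^2,\qquad 4M(x)^{2k-2}\|F(x)\|^2<r^2J(x)^2 .
\]
It holds at each nonsingular zero $x$ for all sufficiently small $r>0$.

Conversely, suppose that it holds. Then $\|DF(x)^{-1}\|\le M(x)^{k-1}/|J(x)|$. Consider the Newton map
$\Psi(y)=y-DF(x)^{-1}F(y)$. It satisfies $\|\Psi(x)-x\|<r/2$, and $\|D\Psi\|<1/2$ on the closed ball of radius $r$
about $x$. So $\Psi$ is a contraction of that ball into itself. Its fixed point is a zero of $F$. That zero is
nonsingular, because $DF=DF(x)(I-D\Psi)$ is invertible throughout the ball.

\smallskip\noindent\textbf{Certifying all zeros.}
Let $\Phi_N$ be the open system in $x^{(1)},\dots,x^{(N)}$ and $r$ consisting of
\[
\mathrm{Cert}(x^{(j)},r)\quad(1\le j\le N),\qquad \|x^{(i)}-x^{(j)}\|^2>4r^2\quad(i\ne j).
\]
Suppose that $F$ has exactly $N\ge1$ nonsingular zeros. Then $\Phi_N$ is satisfiable. In every solution, the $N$ balls
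are disjoint and each contains a nonsingular zero, so together they contain all of them. By \eqref{eq:openbound}, every
nonsingular zero $\alpha$ has $\|\alpha\|_\infty\le B_{\Phi_N}+1$.

We do not know $N$, but Theorem~\ref{thm:kho} gives a computable $N_0\ge\max(N,1)$. Hence
$1+\max_{1\le N'\le N_0}B_{\Phi_{N'}}$ is a computable bound on all nonsingular zeros of $F$.

\smallskip\noindent\textbf{Conclusion.}
Given $F$ and an exponential polynomial $G$, apply this bound to the map $(x,y)\mapsto(F(x),\,yG(x)-1)$. If $\alpha$
is a nonsingular zero of $F$ with $G(\alpha)\ne0$, then $(\alpha,1/G(\alpha))$ is a zero of the new map. Its Jacobian
determinant there is $J(\alpha)G(\alpha)\ne0$. We thus obtain a computable upper bound on $1/|G(\alpha)|$. This is
the weak Schanuel conjecture, and Theorem~\ref{thm:mw} gives (1).
\end{proof}

\section{Simulations of Comparator Circuits}\label{sec:parallel}

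We first simulate iterated matrix products with arbitrary real coefficients. We then express the output of a
comparator circuit as the sign of such a product.

\subsection{Matrix Products with Small Weights}

\begin{lemma}\label{lem:imm}
Let $A_1,\dots,A_L$ be $w\times w$ matrices whose entries are real affine functions of $x\in\zo^n$. Let $Q(x)$ be a
fixed real linear combination of the entries of $A_1\cdots A_L$, and suppose that $Q$ has no zero on $\zo^n$. If
$t\ge2$, $d\ge1$ and $t^d\ge L$, then the indicator of $Q(x)>0$ is computed by a sigmoidal circuit of depth $d+1$ and
size at most $t^dw^{t+1}2^t+1$, with all parameters in $[-1,1]$.
\end{lemma}

\begin{proof}
Since $\sigma$ is analytic and not a polynomial, there is $\theta\in(0,1)$ with
$\gamma:=2^t\sigma^{(t)}(\theta)\ne0$. Taylor expansion at $y=0$ gives the product gadget of \cite{DS96,LTR17}:
\begin{equation}\label{eq:product}
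\Pi(y_1,\dots,y_t):=\sum_{e\in\{\pm1\}^t}e_1\cdots e_t\;\sigma\bigl(\theta+\langle e,y\rangle\bigr)
=\gamma\,y_1\cdots y_t+O(\|y\|^{t+1}).
\end{equation}
Indeed, the signed sum cancels each monomial in which some variable has even degree.

Pad with identity matrices so that $L=t^d$. The $A_i$ form level $0$. Each matrix at level $j+1$ is the product of $t$
consecutive matrices at level $j$. So each of its entries is a sum of $w^{t-1}$ products of $t$ entries at level $j$.

Let $\eps\to0^+$, with everything else fixed. Put $k_0=1$ and $k_{j+1}=tk_j+1$. For each entry $y$ at level $j$, we
construct an affine combination $R_y$ of the gates in layer $j$, where layer $0$ consists of the inputs. Its
coefficients are $O(\eps)$, and for all $x\in\zo^n$,
\[
R_y(x)=\eps^{k_j}\bigl(y(x)+O(\eps)\bigr).
\]
At level $0$, take $R_y=\eps y$. If $y=\sum y_1\cdots y_t$ is at level $j+1$, take
\[
R_y=\frac{\eps}{\gamma}\sum\Pi(R_{y_1},\dots,R_{y_t}).
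\]
The required estimate follows from \eqref{eq:product} and $k_j\ge1$. Each sigmoid in this expression is a single gate
of layer $j+1$, with weights $O(\eps)$ and bias $\theta+O(\eps)$.

The output gate applies $\sigma$ to the linear combination of the $R_y$ at level $d$ that corresponds to $Q$. Its
argument is $\eps^{k_d}(Q(x)+O(\eps))$. The cube is finite and $Q$ does not vanish on it. So for small $\eps$, this
argument has the sign of $Q$ on every input, and all parameters lie in $[-1,1]$. There are fewer than $t^d$ matrices
above level $0$, and each uses $w^2\cdot w^{t-1}\cdot2^t$ gates.
\end{proof}

\subsection{Comparator Circuits as Determinants}

\begin{lemma}\label{lem:det}
Let $f$ be computed by a comparator circuit with $s\ge1$ gates. There are matrices $K(x)$ and $K'(x)$ of order $O(s)$,
with real affine entries, such that
\[
Q(x)=\det(I+K'(x))-2\det(I+K(x))
\]
is positive when $f(x)=1$ and negative when $f(x)=0$.
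\end{lemma}

\begin{proof}
Discard the wires that are neither touched by a gate nor the output. At most $2s+1$ wires remain. Following the idea of
\cite{MS92,CFL14}, we build a graph with an ordered list of edges. The \emph{greedy matching} scans the list and takes
each edge that is present and has both ends unmatched.

\smallskip\noindent\textbf{The graph.}
We maintain a current vertex for each wire, which is unmatched exactly when the wire carries $1$. Initially each wire
has its own vertex. This is joined to a private helper vertex by an edge that is present exactly when the initial value
of the wire is $0$. All later edges are always present.

For a gate whose wires have current vertices $p$ and $q$, add new vertices $c,d,c',d'$ and the edges
\[
cp,\quad cq,\quad dq,\quad cc',\quad dd'
\]
in this order. After the first three edges, $c$ is matched exactly when at least one input of the gate is $1$. At that
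point $d$ is matched exactly when both are. After the last two edges, $c'$ and $d'$ therefore represent the OR and the
AND, and they become the current vertices.

Finally, join the current vertex of the output wire to a new vertex by an edge $e^*$. The greedy matching contains
$e^*$ exactly when $f(x)=1$.

\smallskip\noindent\textbf{The matrices.}
Let the edges be $e_1,\dots,e_m$, and give $e_i$ the weight $2^{m-i}$. Distinct matchings have distinct weights. The
greedy matching is the heaviest, since it contains the first edge on which it differs from any other matching. Denote
its weight by $\omega(x)$.

Order the vertices arbitrarily, and let $K(x)$ be skew-symmetric. Its entry above the diagonal for $e_i$ is
$M^{2^{m-i}}$ if $e_i$ is present, and all other entries above the diagonal are $0$. Presence is a literal or a
constant, so these entries are affine in $x$. Obtain $K'$ by doubling the two entries for $e^*$.

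Expanding in principal minors gives
\[
\det(I+K)=\sum_{S}\det K_S=\sum_{|S|\text{ even}}\Pf(K_S)^2 .
\]
Here $\Pf(K_S)$ is a sum, over the perfect matchings of the vertex set $S$, of $\pm M$ raised to the weight of the
matching. Hence, as $M\to\infty$,
\[
M^{-2\omega(x)}\det(I+K(x))\to1,\qquad M^{-2\omega(x)}\det(I+K'(x))\to4^{f(x)} .
\]
Choose $M$ large enough for all inputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
By Mahajan and Vinay \cite{MV97}, the determinant of order $N$ is an entry of a product of $O(N)$ matrices of order
$N^{O(1)}$, whose entries are affine in those of the given matrix. Apply this to the two determinants of
Lemma~\ref{lem:det}, and place the resulting products in block-diagonal form. Then $Q$ satisfies the hypotheses of
Lemma~\ref{lem:imm} with $L=O(s)$ and $w=s^{O(1)}$.

Taking $t=2$ and $d=\lceil\log_2L\rceil$ gives the first assertion. Taking $t=\max(2,\lceil L^{1/d}\rceil)$ for fixed
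$d$ gives the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
Threshold gates with arbitrary weights are in nonuniform $\NC^1$, by the weight bound of \cite{MTT61} and iterated
addition. So polynomial-size threshold circuits of polylogarithmic depth stay within nonuniform $\NC$. The first part
now follows from Theorem~\ref{thm:parallel}.

For the second part, fix $d>2/\eps$ and put $s(n)=\lfloor(\log_2n)^{d/2}\rfloor$. For large $n$, let $f_n$ be a function
of $n$ bits that has the largest fan-in-two Boolean depth among those with comparator circuits of at most $s(n)$ gates.
By Theorem~\ref{thm:parallel}, $f_n$ has sigmoidal circuits of depth $d+1$ and size
$2^{O(\sqrt{\log n}\,\log\log n)}\le n^{O(1)}$. The hypothesis gives $f_n$ Boolean depth $O(\log n)$.

A comparator circuit with $s$ gates depends on at most $2s+1$ variables. For large $s$, take the least $n$ with
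$s(n)\ge s$. Then $n\ge2s+1$ and $\log n=O(s^{2/d})$. By the choice of $f_n$, the circuit has an equivalent of Boolean
depth $O(s^\eps)$.
\end{proof}

\begin{thebibliography}{LRWW26}

\bibitem[CFL14]{CFL14}
S.~A. Cook, Y.~Filmus and D.~T.~M. L\^e.
The complexity of the comparator circuit value problem.
\emph{ACM Transactions on Computation Theory} 6, 2014. arXiv:1208.2721.

\bibitem[DS96]{DS96}
B.~DasGupta and G.~Schnitger.
Analog versus discrete neural networks.
\emph{Neural Computation} 8, 1996.

\bibitem[GPS89]{GPS89}
J.~E. Goodman, R.~Pollack and B.~Sturmfels.
Coordinate representation of order types requires exponential storage.
\emph{STOC}, 1989.

\bibitem[H{\aa}s94]{Has94}
J.~H{\aa}stad.
On the size of weights for threshold gates.
\emph{SIAM Journal on Discrete Mathematics} 7, 1994.

\bibitem[HHKV23]{HHKV23}
T.~Hankala, M.~Hannula, J.~Kontinen and J.~Virtema.
Complexity of neural network training and ETR: extensions with effectively continuous functions.
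arXiv:2305.11833, 2023.

\bibitem[IZBK23]{IZBK23}
O.~Isac, Y.~Zohar, C.~Barrett and G.~Katz.
DNN verification, reachability, and the exponential function problem.
arXiv:2305.06064, 2023.

\bibitem[Kho91]{Kho91}
A.~G. Khovanskii.
\emph{Fewnomials}. American Mathematical Society, 1991.

\bibitem[Koi96]{Koi96}
P.~Koiran.
VC dimension in circuit complexity.
\emph{IEEE Conference on Computational Complexity}, 1996.

\bibitem[LRWW26]{LRWW26}
J.~Li, D.~Reichman, R.~Williams and T.~Wu.
New gate, weight and wire complexity bounds for sigmoid neural networks.
arXiv:2611.21910, 2026.

\bibitem[LTR17]{LTR17}
H.~W. Lin, M.~Tegmark and D.~Rolnick.
Why does deep and cheap learning work so well?
\emph{Journal of Statistical Physics} 168, 2017.

\bibitem[Maa97]{Maa97}
W.~Maass.
Bounds for the computational power and learning complexity of analog neural nets.
\emph{SIAM Journal on Computing} 26, 1997.

\bibitem[Mn\"e88]{Mne88}
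N.~E. Mn\"ev.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In \emph{Topology and Geometry: Rohlin Seminar}, Springer, 1988.

\bibitem[MS92]{MS92}
E.~W. Mayr and A.~Subramanian.
The complexity of circuit value and network stability.
\emph{Journal of Computer and System Sciences} 44, 1992.

\bibitem[MSS94]{MSS94}
W.~Maass, G.~Schnitger and E.~D. Sontag.
A comparison of the computational power of sigmoid and Boolean threshold circuits.
In \emph{Theoretical Advances in Neural Computation and Learning}, Kluwer, 1994.

\bibitem[MTT61]{MTT61}
S.~Muroga, I.~Toda and S.~Takasu.
Theory of majority decision elements.
\emph{Journal of the Franklin Institute} 271, 1961.

\bibitem[MV97]{MV97}
M.~Mahajan and V.~Vinay.
Determinant: combinatorics, algorithms, and complexity.
\emph{Chicago Journal of Theoretical Computer Science}, 1997.

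\bibitem[MVV87]{MVV87}
K.~Mulmuley, U.~V. Vazirani and V.~V. Vazirani.
Matching is as easy as matrix inversion.
\emph{Combinatorica} 7, 1987.

\bibitem[MW96]{MW96}
A.~Macintyre and A.~J. Wilkie.
On the decidability of the real exponential field.
In \emph{Kreiseliana: About and Around Georg Kreisel}, A~K Peters, 1996.

\bibitem[Sho91]{Sho91}
P.~W. Shor.
Stretchability of pseudolines is NP-hard.
In \emph{Applied Geometry and Discrete Mathematics}, American Mathematical Society, 1991.

\end{thebibliography}
\end{document}
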